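\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\LARGE\bf $T$-equivariant cohomology of cell complexes\\[3pt]
by way of boundary spheres}
\bigskip

{\small
\begin{quote}
\noindent{\em Abstract.}
In 2004, Harada, Henriques and Holm extended the theorem of Goresky, Kottwitz and MacPherson to possibly infinite complexes of even-dimensional $T$-cells, with general coefficients. We give a shorter proof of their theorem, under the same hypotheses. Their coprimality condition says that an equivariant class on the boundary sphere of a cell is zero as soon as it is zero on each coordinate circle. On those circles the attaching map is constant. One Mayer--Vietoris sequence therefore shows at once that restriction to the fixed points is injective, that the edge congruences are necessary, and that they are sufficient.
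\end{quote}
}

\section{Introduction and Background}

The aim of this note is to give a short proof of the main theorem of Harada, Henriques and Holm \cite[Theorem 3.4]{HHH04}. That theorem computes the equivariant cohomology of a space assembled from discs in representations of a torus $T$. The space may be singular and infinite-dimensional, and the coefficients need not form a field. The chief examples are the flag varieties of Kac--Moody groups, among them the based loop spaces $\Omega K$.

We first recall the form of the answer. Suppose that $X$ has isolated fixed points, and that its one-dimensional orbits fill out $2$-spheres joining them. These data form a graph $\Gamma$, in which each edge is labelled by the weight $\alpha$ with which $T$ rotates the corresponding sphere. Restricting a class in $H_T^*(X)$ to the fixed points places a polynomial $f(p)\in H_T^*(pt)$ at each vertex $p$. A ``GKM theorem'' makes three assertions:
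\begin{enumerate}
\item[(a)] the class is determined by $f$;
\item[(b)] $\alpha$ divides $f(p)-f(q)$ whenever an edge labelled $\alpha$ joins $p$ to $q$;
\item[(c)] every $f$ satisfying these congruences comes from a class.
\end{enumerate}
For equivariantly formal varieties and coefficients of characteristic zero, this is due to Goresky, Kottwitz and MacPherson \cite{GKM}, and it is an instance of the Chang--Skjelbred lemma \cite{CS}. See \cite{Franz} for the history and for integral versions.

For cell complexes, the proof in \cite{HHH04} obtains (a) from a freeness theorem and a localization lemma, each using a spectral sequence. It then treats $S^2$ and $S^{2n}$ separately, and finishes with the Five Lemma. The simplest earlier proof that we know is in the published, more general version \cite{HHH05}. There, (a) is proved by one induction, using the Thom isomorphism and the Five Lemma. Assertion (b) comes from a lemma on spaces with two strata, and (c) from a second induction and a chase in a second diagram of exact sequences. Both proofs study the quotient $X_i/X_{i-1}$ created by a new cell.

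We study the boundary of the new cell instead. This reduces (a), (b) and (c) together to one chain of equivalences, displayed in \eqref{eq:chain}. No preliminary injectivity or freeness theorem is needed, nor the cohomology of a $2$-sphere, nor any diagram chase. The tools are the Gysin sequence (in place of the Thom isomorphism), the Mayer--Vietoris sequence and, as in both earlier proofs, Milnor's sequence for an infinite union.

A small example shows the whole mechanism. Let $T=(S^1)^2$ act on $\C P^2$ with weights $0,x,y$ on the homogeneous coordinates, and let $p_1,p_2,p_3$ be the fixed points. The top cell is centered at $p_3$, has weights $-y$ and $x-y$, and is attached to $\C P^1$ by the Hopf map. A class on $\C P^2$ amounts to a class $u$ on $\C P^1$ and a polynomial $a$ at $p_3$ that agree in
\[
H_T^*(S^3;\Z)=\Z[x,y]/\big(y(x-y)\big).
\]
Agreement can be tested modulo $y$ and modulo $x-y$, that is, on the two coordinate circles of $S^3$. The Hopf map sends these circles to $p_1$ and $p_2$. So the conditions are $y\mid u(p_1)-a$ and $x-y\mid u(p_2)-a$, one for each new edge.

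The ingredients have a long history. Splitting a long exact sequence by means of an Euler class that is not a zero divisor goes back to Atiyah and Bott \cite{AB}. Tolman and Weitsman \cite{TW} used this in a Morse-theoretic proof of the Chang--Skjelbred description. Recovering an equivariant theory by gluing along normal data is an idea found in Brion's work on Chow groups \cite[\S3]{Brion}, and Vezzosi and Vistoli \cite[Theorem 1]{VV} express the equivariant $K$-theory of a regular space as an iterated fibered product. Our equation \eqref{eq:MV} is an elementary topological counterpart of those results. Building sections over a graph one vertex at a time is familiar from Braden and MacPherson \cite{BM}. The hypotheses and the induction over cells are those of \cite{HHH04}. What we contribute is the shortcut obtained by testing the gluing condition on the coordinate circles.

The note is arranged as follows. Section~\ref{se:glue} describes the effect of attaching one cell, and Section~\ref{se:GKM} deduces the theorem. These two sections contain the complete proof. In Section~\ref{se:gen} we recover the freeness of $H_T^*(X)$ as a consequence. In Section~\ref{se:strat} we check that the same argument proves the more general theorem of \cite{HHH05}.

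\section{The gluing lemma for a single cell}\label{se:glue}

Let $T$ be a compact torus and $R$ a nonzero ring. We write $H_T^*(Y)=H^*(ET\times_TY;R)$ for Borel singular cohomology, and set $A=H_T^*(pt)=R[x_1,\dots,x_k]$. Products and limits of graded groups are formed degree by degree. A character $\alpha$ of $T$ is identified with the Euler class in $A^2$ of the line bundle $ET\times_T\C_\alpha$. Such classes come from integral ones, so they are central in $A$. For $a\in A$, we let $a_Y\in H_T^*(Y)$ be its pullback along $Y\to pt$. For $u\in H_T^*(Y)$ and a fixed point $q$, we let $u(q)\in A$ be the restriction of $u$ to $q$.

Throughout this section, $D$ and $S$ are the unit disc and unit sphere in $\C_{\alpha_1}\oplus\dots\oplus\C_{\alpha_n}$, where $n\geq0$. We let $C_j\subseteq S$ be the unit circle in the $j$th summand, and put $e=\alpha_1\cdots\alpha_n$. We begin with a standard computation.

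\begin{lemma}\label{le:sphere}
If no $\alpha_j$ is a zero divisor in $A$, then the map $A\to H_T^*(S)$, $a\mapsto a_S$, is onto, and its kernel is $eA$.
\end{lemma}

\begin{proof}
For $n=0$ we have $S=\emptyset$ and $e=1$. For $n>0$, the space $ET\times_TS$ is the sphere bundle of a sum of line bundles over $BT$ with Euler classes $\alpha_j$, so its Euler class is $e$. Its Gysin sequence (\cite[\S\S9, 12]{MS}, or \cite[Ch.~5, \S7]{Spanier} for arbitrary coefficients) is the exact sequence
\[
A^{m-2n}\xrightarrow{\ e\ }A^m\longrightarrow H_T^m(S)\longrightarrow A^{m-2n+1}\xrightarrow{\ e\ }A^{m+1}.
\]
The last map is injective, and the lemma follows.
\end{proof}

We call the weights $\alpha_1,\dots,\alpha_n$ {\em relatively prime} if none is a zero divisor in $A$, and every element of $A$ divisible by each of them is divisible by $e$.\footnote{This is how \cite{HHH04} defines ``pairwise relatively prime.'' Imposing the condition only on pairs gives nothing more general. In that case $\alpha_j$ is not a zero divisor modulo $\alpha_l$ for $j\neq l$, hence neither is $\alpha_1\cdots\alpha_{l-1}$, and the full condition follows by induction on $l$.} In that case Lemma~\ref{le:sphere}, applied to $S$ and to each $C_j$, shows that
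\begin{equation}\label{eq:detect}
\text{\em a class on $S$ is zero if and only if it is zero on every $C_j$.}
\end{equation}
Indeed, the class is $a_S$ for some $a\in A$. It is zero when $e\mid a$, and its restriction to $C_j$ is zero when $\alpha_j\mid a$.

The next lemma is the core of the proof.

\begin{lemma}\label{le:glue}
Suppose that the weights are relatively prime. Let $W$ be a $T$-space, and let $\phi:S\to W$ be an equivariant map sending each circle $C_j$ to a fixed point $q_j$. Put $Y=W\cup_\phi D$, and let $p$ be the center of $D$. Then $y\mapsto(y|_W,y(p))$ is an isomorphism
\[
H_T^*(Y)\;\cong\;\big\{(u,a)\in H_T^*(W)\times A\ \big|\ \alpha_j\text{ divides }u(q_j)-a\text{ for all }j\big\}.
\]
Moreover, the restriction $H_T^*(Y)\to H_T^*(W)$ is onto.
\end{lemma}

\begin{proof}
Cover $Y$ by the invariant open sets $Y\setminus\{p\}$ and $D\setminus S$. Radial homotopies identify these sets and their intersection with $W$, $\{p\}$ and $S$, up to equivariant homotopy equivalence. The Mayer--Vietoris sequence is therefore
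\[
\cdots\longrightarrow H_T^m(Y)\longrightarrow H_T^m(W)\times A^m
\xrightarrow{\ (u,a)\,\mapsto\,\phi^*u-a_S\ }H_T^m(S)\longrightarrow\cdots.
\]
By Lemma~\ref{le:sphere}, the labelled map is onto in every degree. Hence the connecting maps vanish, and
\begin{equation}\label{eq:MV}
H_T^*(Y)\cong\big\{(u,a)\ \big|\ \phi^*u=a_S\big\}.
\end{equation}
Every $u$ occurs in such a pair, again by Lemma~\ref{le:sphere}. This proves the last assertion.

Since $\phi|_{C_j}$ factors through the point $q_j$, the class $\phi^*u$ restricts to $u(q_j)_{C_j}$ on $C_j$. Using \eqref{eq:detect}, and then Lemma~\ref{le:sphere} for $C_j$, we get
\begin{equation}\label{eq:chain}
\phi^*u=a_S
\iff \big(u(q_j)-a\big)_{C_j}=0\ \text{ for all }j
\iff \alpha_j\mid u(q_j)-a\ \text{ for all }j.
\end{equation}
Substituting this into \eqref{eq:MV} proves the lemma.
\end{proof}

\begin{remark}
For weights that are not zero divisors, the divisibility hypothesis cannot be weakened. Equation \eqref{eq:MV} holds without it, and shows that $(0,a)$ comes from $Y$ exactly when $e\mid a$. The description in Lemma~\ref{le:glue} admits $(0,a)$ exactly when every $\alpha_j$ divides $a$.
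\end{remark}

\section{The GKM theorem for even cell complexes}\label{se:GKM}

We now state the four hypotheses of \cite{HHH04} on a $T$-space $X$.

\begin{assumption}\label{as:1}
There is a finite or infinite sequence $\emptyset=X_0\subset X_1\subset\cdots$ with direct limit $X$, where $X_i$ arises from $X_{i-1}$ by attaching a disc $D_i$ of dimension $2n_i$ along an equivariant map $\phi_i:\partial D_i\to X_{i-1}$. Each dimension occurs finitely often.
\end{assumption}

\begin{assumption}\label{as:2}
As a $T$-space, $D_i$ is the unit disc in $\C_{\alpha_{i1}}\oplus\dots\oplus\C_{\alpha_{in_i}}$.
\end{assumption}

\begin{assumption}\label{as:3}
For each $i$, the weights $\alpha_{i1},\dots,\alpha_{in_i}$ are relatively prime in $A$, in the sense of Section~\ref{se:glue}.
\end{assumption}

\begin{assumption}\label{as:4}
Each coordinate circle $C_{ij}\subseteq\partial D_i$ is mapped by $\phi_i$ into $X_{i-1}^T$.
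\end{assumption}

The cells need not be attached in order of dimension, so $X$ need not be a CW complex. By Assumption~\ref{as:3}, each $\alpha_{ij}$ is a nontrivial character. Thus the fixed points of $X$ are the centers $p_i$ of the cells. They form a discrete set, since each $X_i$ contains finitely many of them, and so $H_T^*(X^T)=\prod_iA$. Also, $C_{ij}$ is a single orbit, so its image under $\phi_i$ is a single fixed point $q_{ij}\in\{p_1,\dots,p_{i-1}\}$.

\begin{definition}
The graph $\Gamma$ of $X$ has vertex set $X^T$ and, for each pair $(i,j)$, an edge from $p_i$ to $q_{ij}$ labelled $\alpha_{ij}$. Following \cite{HHH04}, its {\em graph cohomology} is
\[
H^*(\Gamma)=\big\{f:X^T\to A\ \big|\ \alpha_{ij}\text{ divides }f(q_{ij})-f(p_i)\text{ for all }i,j\big\}.
\]
We write $\Gamma_i$ for the graph of $X_i$.
\end{definition}

\begin{theorem}[{\cite[Theorem 3.4]{HHH04}}]\label{th:GKM}
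Under Assumptions~\ref{as:1}--\ref{as:4}, the restriction $H_T^*(X;R)\to H_T^*(X^T;R)$ is injective, and its image is $H^*(\Gamma)$.
\end{theorem}

\begin{proof}
We show by induction that restriction to the fixed points identifies $H_T^*(X_i)$ with $H^*(\Gamma_i)$. For $i=0$ both are zero. By definition, an element of $H^*(\Gamma_i)$ consists of an element $f\in H^*(\Gamma_{i-1})$ and a value $a\in A$ at $p_i$, such that $\alpha_{ij}\mid f(q_{ij})-a$ for all $j$. Lemma~\ref{le:glue} describes $H_T^*(X_i)$ in terms of $H_T^*(X_{i-1})$ by the same rule. This is the inductive step, and it settles the case of finitely many cells.

For infinitely many cells we pass to the limit in the usual way. A singular simplex in $ET\times_TX$ lifts to $ET\times X$, and its compact image in $X$ lies in some $X_i$. So the singular cochain complex of $ET\times_TX$ is the inverse limit of those of the $ET\times_TX_i$, along surjective maps. Such a tower has Milnor's exact sequence (\cite{Milnor}, \cite[Theorem 3.5.8]{Weibel})
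\[
0\longrightarrow{\varprojlim}^1H_T^{m-1}(X_i)\longrightarrow H_T^m(X)\longrightarrow\varprojlim H_T^m(X_i)\longrightarrow0.
\]
The maps $H_T^*(X_i)\to H_T^*(X_{i-1})$ are onto by Lemma~\ref{le:glue}, so the ${\varprojlim}^1$ term is zero. Since every edge of $\Gamma$ lies in some $\Gamma_i$, we conclude that $H_T^*(X)\cong\varprojlim H^*(\Gamma_i)=H^*(\Gamma)$.
\end{proof}

\begin{remark}
We did not use that each dimension occurs finitely often. We also did not use the auxiliary injectivity result \cite[Theorem 2.2]{HHH04}. That result allows cells with nonlinear actions, and we do not reprove it in that generality.
\end{remark}

\section{Free generators of $H_T^*(X)$}\label{se:gen}

The freeness of $H_T^*(X)$ is an input to the proof in \cite{HHH04}. For us it is a consequence, by the usual triangular argument; compare \cite[\S4]{HHH05}. Put $e_i=\prod_j\alpha_{ij}$.

\begin{proposition}
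Under Assumptions~\ref{as:1}--\ref{as:4}, there are classes $f_i\in H_T^{2n_i}(X)$ with $f_i(p_i)=e_i$ and $f_i(p_l)=0$ for $l<i$. Any such classes form a basis of $H_T^*(X)$ over $A$.
\end{proposition}

\begin{proof}
By Lemma~\ref{le:glue}, the pair $(0,e_i)$ defines a class on $X_i$, and this class extends over each later cell in turn. In the limit we obtain $f_i$.

Suppose that $u\in H_T^m(X)$ vanishes at $p_1,\dots,p_{i-1}$. Then each $\alpha_{ij}$ divides $u(p_i)$, so $u(p_i)=a_ie_i$ with $a_i\in A^{m-2n_i}$. The class $u-a_if_i$ vanishes at $p_1,\dots,p_i$. Starting from an arbitrary $u$ of degree $m$ and $i=1$, this procedure produces coefficients $a_1,a_2,\dots$. Almost all of them are zero, because only finitely many $i$ have $2n_i\leq m$. The class $u-\sum a_if_i$ vanishes at every fixed point, so it is zero by Theorem~\ref{th:GKM}.

Finally, suppose that $\sum a_if_i=0$ is a nontrivial relation, and let $i$ be least with $a_i\neq0$. Evaluating at $p_i$ gives $a_ie_i=0$, which contradicts Assumption~\ref{as:3}.
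\end{proof}

\section{Stratified spaces and generalized cohomology}\label{se:strat}

The theorem of \cite{HHH05} is more general than Theorem~\ref{th:GKM}. We close by checking that our proof needs no further step in that setting, so the saving does not come from specializing.

Let $G$ be a topological group, and let $E_G^*$ be an equivariant cohomology theory with commutative cup product. Let $X$ be the direct limit of $\emptyset=X_0\subset X_1\subset\cdots$. Here $X_i$ arises from $X_{i-1}$ by attaching the disc bundle of a $G$-vector bundle $\pi_i:V_i\to F_i$ along an equivariant map $\phi_i:S(V_i)\to X_{i-1}$. Assume the following.
\begin{enumerate}
\item[(i)] There is a splitting $V_i=\bigoplus_{j<i}V_{ij}$, and all the $V_i$ and $V_{ij}$ are $E$-oriented. Zero summands, with Euler class $1$, are allowed.
\item[(ii)] On $S(V_{ij})$ we have $\phi_i=g_{ij}\circ\pi_i$, for some equivariant map $g_{ij}:F_i\to F_j$.
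\item[(iii)] No Euler class $e(V_{ij})$ is a zero divisor in $E_G^*(F_i)$, and an element of this ring is divisible by $e(V_i)$ if and only if it is divisible by every $e(V_{ij})$.
\end{enumerate}

\begin{theorem}[{\cite[Theorem 3.1]{HHH05}}]
Restriction identifies $E_G^*(X)$ with the ring of all $(a_i)\in\prod_iE_G^*(F_i)$ such that $e(V_{ij})$ divides $g_{ij}^*a_j-a_i$ whenever $j<i$.
\end{theorem}

\begin{proof}
By (iii), $e(V_i)$ divides $\prod_je(V_{ij})$, so it is not a zero divisor. For $V=V_i$ or $V_{ij}$, the Gysin sequence then gives $E_G^*(S(V))=E_G^*(F_i)/(e(V))$, as in Lemma~\ref{le:sphere}. By (iii) again, a class on $S(V_i)$ is zero if and only if it is zero on every $S(V_{ij})$.

As in \eqref{eq:MV}, the Mayer--Vietoris sequence identifies $E_G^*(X_i)$ with the set of pairs $(u,a)\in E_G^*(X_{i-1})\times E_G^*(F_i)$ satisfying $\phi_i^*u=\pi_i^*a$ on $S(V_i)$, and every $u$ occurs in such a pair. By (ii), the restriction of this equation to $S(V_{ij})$ says that $e(V_{ij})$ divides $g_{ij}^*(u|_{F_j})-a$. Induction proves the theorem for each $X_i$. The restrictions $E_G^*(X_i)\to E_G^*(X_{i-1})$ are onto, so Milnor's sequence proves it for $X$.
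\end{proof}

\end{document}
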